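\documentclass[prd,aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\TF}{\mathrm{TF}}

\begin{document}

\title{Exact Newton and Poisson gauge cosmological perturbations for static and stationary modifications of the de Sitter metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The general relation between static metrics and cosmological perturbations is known at linear order and under spherical symmetry. We obtain it non-perturbatively and then drop the symmetry.

For static spherically symmetric (SSS) metrics we give the exact Newton gauge potentials, valid in strong fields and across horizons. In the opposite direction we determine which Newton gauge metrics with decaying potentials and non-vanishing lensing potential are stationary or static. The background must be exactly de Sitter, and in the static case the lensing potential must be spherically symmetric.

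Our main result is that every stationary metric close to a Newton gauge modification of de Sitter space, whose scalar potentials can be arbitrarily large, has an exact and locally unique Poisson gauge, given by a convergent series. Around de Sitter space the smallness condition is independent of the size of the source. As an application we prove that the Kerr de Sitter metric has an exact Poisson gauge outside a fixed multiple of its mass or spin radius, and on the whole exterior, across both horizons, when the rotation is slow.
\end{abstract}
\maketitle

\section{Introduction}

Isolated bodies in a Universe with a cosmological constant are usually modelled by static or stationary metrics. This is the form in which solutions of modified gravity theories are found, and in which the turn around radius is most easily computed \cite{PT,BDRST}. Cosmological observables are instead written in terms of the Bardeen potentials \cite{Bardeen}, so a dictionary is needed between the two descriptions.

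Santa V\'elez and Romano \cite{SR} built one for static spherically symmetric (SSS) modifications of the de Sitter metric, with closed formulas at first order in the mass $m$ and for $m\ll R\ll 1/H$. They left open which cosmological metrics admit static coordinates. Skordis \cite{Skordis} removed the sub-horizon restriction and solved this inverse problem at linear order, under spherical symmetry and close to de Sitter space, describing the general problem as ``very difficult, if not intractable''. Exact charts are known for particular solutions, such as McVittie's for the Schwarzschild de Sitter (SDS) metric \cite{McV,KKM} and its charged and trumpet versions \cite{GZ,DB}. For the Kerr de Sitter metric, isotropic comoving coordinates are not expected to exist \cite{LGC}. Without symmetry the natural replacement of the Newton gauge is the Poisson gauge \cite{Bert}. It is widely used for non-linear structures, but the transformation to it is constructed order by order \cite{BMMS,Gong,Clifton}, and we know of no proof that it exists exactly for a general class of non-spherical metrics.

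In this paper we remove both the linear approximation and the spherical symmetry. We first give the exact Newton gauge form of a general SSS metric, which takes a short computation (Theorem \ref{t1}). We then solve the inverse problem for Newton gauge metrics with decaying potentials, for arbitrary amplitudes and an arbitrary expanding flat Friedmann-Robertson-Walker (FRW) background (Theorem \ref{t2}). The solution shows that scalar modes cannot describe a general static metric. This leads to our main result, the existence and uniqueness of an exact Poisson gauge for stationary metrics with no spatial symmetry (Theorem \ref{t3}). We finally apply it to obtain a rotating counterpart of McVittie's chart (Theorem \ref{t4}). The first three theorems use no field equations and hold in any metric theory of gravity.

\section{Static and stationary coordinates}

An SSS metric can be written as
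\begin{equation}
ds^2=F(R)\,dT^2-\frac{dR^2}{G(R)}-R^2d\Omega^2 ,
\end{equation}
and the class studied in \cite{SR} corresponds to
\begin{equation}\label{ansatz}
F=1-mh_t(R)-H^2R^2,\qquad G=1-mh_r(R)-H^2R^2 .
\end{equation}
Setting $\kappa=\sqrt{F/G}$ and $dU=dT-\kappa\,dR/F$ we get
\begin{equation}\label{EF}
ds^2=F\,dU^2+2\kappa\,dU dR-R^2d\Omega^2 .
\end{equation}
We take this form, with $F$ and $\kappa>0$ smooth, as the definition of an SSS metric. It allows $F$ to change sign at horizons.

To describe metrics with less symmetry we start from de Sitter space in comoving coordinates $(t,\bx)$, with $a=e^{Ht}$ and $H>0$, and define
\begin{equation}
\bX=a\bx,\qquad e^0=dt,\qquad e^i=a\,dx^i=dX^i-HX^idt .
\end{equation}
We call a metric stationary if it has the form
\begin{equation}\label{stat}
ds^2=g_{ab}(\bX)\,e^ae^b .
\end{equation}
This only means that $\partial_t$ at fixed $\bX$, which is $\partial_t-H\bx\cdot\nabla_{\bx}$ in comoving coordinates, is a Killing vector. De Sitter space is $g=\eta=\mathrm{diag}(1,-1,-1,-1)$. For a function of $\bX$ we have
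\begin{equation}\label{df}
df=H(Df)\,e^0+\partial_if\,e^i,\qquad D=X^i\partial_i,\qquad \partial_i=\partial/\partial X^i .
\end{equation}

\section{Cosmological perturbations beyond linear order}

A metric is in the Poisson gauge \cite{Bert,BMMS} if
\begin{equation}\label{Poisson}
ds^2=e^{2\Psi}dt^2+2aB_i\,dt\,dx^i-a^2\left(e^{-2\Phi}\delta_{ij}+\chi_{ij}\right)dx^idx^j ,
\end{equation}
where $B_i$ is divergence free and $\chi_{ij}$ is traceless and divergence free with respect to $\delta_{ij}$. It is in the Newton gauge if $B_i$ and $\chi_{ij}$ vanish,
\begin{equation}\label{Newton}
ds^2=e^{2\Psi}dt^2-a^2e^{-2\Phi}d\bx^2 .
\end{equation}
We regard these as exact forms of the metric. At first order $\Psi$ and $\Phi$ are the Bardeen potentials.

\section{Exact Newton gauge form of SSS metrics}

Consider an interval of $R>0$ on which
\begin{equation}
N^2\equiv F+H^2R^2>0 ,
\end{equation}
which is automatic wherever $F\geq0$. Taking $N>0$, we define the coordinates $t$ and $r=|\bx|$ by
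\begin{equation}\label{chart}
t=U+\int\frac{\kappa\,dR}{N(N+HR)},\qquad \ln\rho=\int\frac{\kappa\,dR}{NR},\qquad r=e^{-Ht}\rho .
\end{equation}
The map is invertible because $\rho$ increases with $R$. From $R\,dr/r=\kappa\,dR/N-HR\,dt$ we find
\begin{equation}
N dt-R\frac{dr}{r}=(N+HR)\,dU,\qquad N dt+R\frac{dr}{r}=(N-HR)\,dU+\frac{2\kappa\,dR}{N+HR}.
\end{equation}
The product of these two forms is $F\,dU^2+2\kappa\,dUdR$, so eq.\eqref{EF} becomes $N^2dt^2-(R/r)^2d\bx^2$. This is eq.\eqref{Newton} with $e^\Psi=N$ and $e^\Phi=\rho/R$. Differentiating the last relation gives $\rho\Phi'=1-N/\kappa$, where a prime denotes $d/d\rho$, and this allows us to reverse the construction.

\begin{theorem}\label{t1}
Wherever $F+H^2R^2>0$, the transformation \eqref{chart} puts the metric \eqref{EF} exactly in the Newton gauge, with $a=e^{Ht}$ and
\begin{equation}\label{exact}
\Psi=\frac12\ln\left(F+H^2R^2\right),\qquad \Phi=\int\left(\frac{\kappa}{\sqrt{F+H^2R^2}}-1\right)\frac{dR}{R},\qquad ar=Re^{\Phi}.
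\end{equation}
Conversely, any pair $\Psi(\rho),\Phi(\rho)$ with $\rho=ar$ and $\rho\Phi'<1$ is obtained in this way from
\begin{equation}\label{inverse}
R=\rho e^{-\Phi},\qquad F=e^{2\Psi}-H^2R^2,\qquad \kappa=\frac{e^{\Psi}}{1-\rho\Phi'} .
\end{equation}
\end{theorem}

Nothing is singular at the zeros of $F$. The slices of constant $t$ are totally umbilic, and such slices of static spacetimes have been studied for other purposes in \cite{Wolff}.

\subsection{Comparison with known results}

For the SDS metric $\kappa=1$ and $N^2=1-2m/R$, and we recover McVittie's chart on $R>2m$,
\begin{equation}\label{McV}
R=\rho\left(1+\frac{m}{2\rho}\right)^2,\qquad e^{\Psi}=\frac{1-m/2\rho}{1+m/2\rho}.
\end{equation}
For the class \eqref{ansatz}, expanding eq.\eqref{exact} to first order in $m$ gives
\begin{equation}
\Psi\simeq-\frac m2h_t,\qquad \Phi\simeq\frac m2\int\frac{h_r-H^2R^2h_t}{1-H^2R^2}\,\frac{dR}{R}.
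\end{equation}
This is the result of \cite{Skordis}, and for $HR\ll1$ it reduces to that of \cite{SR}.

The turn around radius is defined by $dF/dR=0$. Using eq.\eqref{inverse} we get the exact condition
\begin{equation}
e^{2(\Psi+\Phi)}\,\Psi'=H^2\rho\,(1-\rho\Phi') ,
\end{equation}
whose weak field limit is the condition $\Psi'=H^2\rho$ of \cite{SR,BDRST}. Beyond that limit it involves both potentials.

\section{Newton gauge metrics admitting static coordinates}

We now start from a smooth metric \eqref{Newton}, with no symmetry and with any scale factor such that $H(t)=\dot a/a>0$. We assume that it is defined for $t$ in an interval and $|\bx|>r_0(t)$, with $r_0$ continuous, and that at each time
\begin{equation}\label{fall}
\Psi,\ \Phi,\ \dot\Psi,\ \dot\Phi,\ |\bx|\nabla\Psi,\ |\bx|\nabla\Phi\ \to\ 0\qquad\text{as }|\bx|\to\infty .
\end{equation}
In this section $\nabla$ and $\partial_i$ refer to $\bx$. The fall-off identifies the FRW background and removes the zero modes discussed in \cite{Skordis}. Let $K=K^0\partial_t+\bxi\cdot\nabla$ be a non-zero Killing vector, and suppose that one of the following holds:
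\begin{itemize}
\item[(a)] $K$ is timelike somewhere, and the lensing potential $\Phi+\Psi$ does not vanish identically on any slice;
\item[(b)] $K$ is invariant under the rotations of $\bx$.
\end{itemize}
Some such hypothesis is needed, since de Sitter space itself has further timelike Killing vectors. With $f=e^{-2(\Phi+\Psi)}$ the Killing equations are
\begin{align}
\partial_tK^0+K(\Psi)&=0,\label{K00}\\
\nabla K^0&=a^2f\,\partial_t\bxi,\label{K0i}\\
\partial_i\xi_j+\partial_j\xi_i&=-2\left[HK^0-K(\Phi)\right]\delta_{ij}.\label{Kij}
\end{align}
By eq.\eqref{Kij}, $\bxi$ is a conformal Killing vector of flat space on each slice, so
\begin{equation}\label{ckv}
\bxi=\mathbf b+\bom\times\bx-\mu\bx+2(\mathbf c\cdot\bx)\bx-|\bx|^2\mathbf c ,
\end{equation}
with coefficients depending on $t$. The trace of eq.\eqref{Kij} then reads
\begin{equation}\label{trace}
(H-\dot\Phi)K^0=\mu-2\,\mathbf c\cdot\bx+\bxi\cdot\nabla\Phi ,
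\end{equation}
and together with eq.\eqref{fall} it implies $K^0=O(|\bx|)$.

We first show that $\bxi$ does not depend on time. Suppose that at some time the polynomial $\partial_t\bxi$ has degree $n\geq1$. Choose a segment avoiding the origin along which the line integral of its leading part is not zero, and dilate the segment by a large factor $s$. Since $f\to1$, eq.\eqref{K0i} shows that the difference of $K^0$ between the end points grows as $s^{n+1}$, contradicting $K^0=O(|\bx|)$. Hence $\partial_t\bxi=\dot{\mathbf b}$. In case (b) we have $\mathbf b=0$. In case (a) the curl of eq.\eqref{K0i} gives $\nabla f\times\dot{\mathbf b}=0$. If $\dot{\mathbf b}\neq0$ at some time, $f$ is then constant on each plane orthogonal to $\dot{\mathbf b}$, because the part of the plane lying in the domain is connected. That part is also unbounded, so $f=1$ on the whole slice, which is excluded.

Therefore $\partial_t\bxi=0$, and by eq.\eqref{K0i} $K^0$ depends only on $t$. The left hand side of eq.\eqref{trace} is now bounded at large $|\bx|$, while the right hand side is $-2\,\mathbf c\cdot\bx+o(|\bx|)$, so $\mathbf c=0$. Taking $|\bx|\to\infty$ in eqs.\eqref{trace} and \eqref{K00} we obtain
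\begin{equation}
HK^0=\mu,\qquad \partial_tK^0=0 .
\end{equation}
The constant $K^0$ cannot vanish, since $K$ would be spacelike or zero in case (a) and zero in case (b). Normalizing $K^0=1$, we find that $H=\mu$ is constant. The linear map $\bx\mapsto\bom\times\bx-H\bx$ is invertible, so $\mathbf b$ can be removed by a shift of the origin. The Killing equations then reduce to $K(\Psi)=K(\Phi)=0$.

It remains to decide when $K$ is hypersurface orthogonal. Its dual form is proportional to $\beta=dt-a^2f\,\bxi\cdot d\bx$. The restriction of $\beta\wedge d\beta=0$ to a slice gives $\bxi\cdot(\nabla\times\bxi)=-2H\bom\cdot\bx=0$, that is $\bom=0$. In that case, with $\rho=a|\bx|$,
\begin{equation}
\beta=(1-H^2\rho^2f)\,dt+H\rho f\,d\rho,\qquad \beta\wedge d\beta=H\rho\;dt\wedge df\wedge d\rho ,
\end{equation}
and the last form vanishes exactly when $f$ has no angular dependence.

\begin{theorem}\label{t2}
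Let the metric \eqref{Newton} satisfy eq.\eqref{fall}, and let $K\neq0$ be a Killing vector satisfying (a) or (b). Then $H$ is constant and, after rescaling $K$ and shifting the origin,
\begin{equation}\label{Kfinal}
K=\partial_t+(\bom\times\bx-H\bx)\cdot\nabla,\qquad K(\Psi)=K(\Phi)=0 ,
\end{equation}
with $\bom$ constant. Conversely, for constant $H$ eq.\eqref{Kfinal} implies that $K$ is a Killing vector. It is hypersurface orthogonal if and only if $\bom=0$ and $\Phi+\Psi$ is spherically symmetric.
\end{theorem}

In particular, a spherically symmetric metric \eqref{Newton} obeying eq.\eqref{fall} is SSS if and only if $H$ is constant and the potentials depend, locally, only on $ar$. Its static form is then given by eq.\eqref{inverse}. For decaying potentials this answers the question of \cite{SR,Skordis} with no approximation.

We also learn that the potentials \eqref{exact} are the only possible ones. Given any spherically symmetric Newton gauge chart of the metric \eqref{EF} obeying eq.\eqref{fall}, case (b) applies to $K=\partial_U$. After a constant rescaling of $U$, the potentials are therefore those of Theorem \ref{t1}. Since $\rho\Phi'=1-N/\kappa$ and $\rho\Psi'=(R/\kappa)\,dN/dR$, such a chart exists at large $R$ if and only if, for some $H>0$ and some normalization of $U$,
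\begin{equation}\label{iff}
N\to1,\qquad R\frac{dN}{dR}\to0,\qquad\kappa\to1,\qquad\int^\infty\left(\frac\kappa N-1\right)\frac{dR}{R}\ \text{ converges}.
\end{equation}
The first condition fixes $H$ and the normalization, and $\Phi\to0$ fixes the integration constant in eq.\eqref{exact}.

Finally, in case (a) a static Newton gauge metric is always conformal to a spherically symmetric one. To go further we have to include vector and tensor modes.

\section{Stationary metrics in the Poisson gauge}

For a general metric the Poisson gauge conditions involve time derivatives of the unknown coordinates. For a stationary metric eq.\eqref{df} replaces these derivatives by $HD$, and the conditions become a system in three dimensions. The difficulty is that the coefficients of $D$ grow with distance. We compensate for this growth by assigning different decay rates to the different blocks of the metric. Apart from this we use familiar tools: York's vector Laplacian \cite{York}, and weighted elliptic estimates for the new coordinates as functions of the old ones, as in the construction of harmonic coordinates \cite{Bartnik}.

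\subsection{Fall-off conditions}

Fix $0<\sigma<1$, $0<\alpha<1$, an integer $d\geq2$, and a length $\ell>0$ representing the size of the source. For $\nu=0,1,2$ define
\begin{equation}\label{weights}
\lambda(\bX)=\ell+|\bX|,\qquad w_\nu=\left(\frac{\ell}{\lambda}\right)^{\sigma}\frac{1}{(1+H\lambda)^{\nu}},
\end{equation}
and let $E_\nu$ be the Banach space of functions on $\mathbb R^3$ with finite norm
\begin{equation}
\|f\|_\nu=\sup_{\bX}\frac{1}{w_\nu(\bX)}\,\big\|f(\bX+\lambda(\bX)\,\cdot\,)\big\|_{C^{d,\alpha}(B_{1/2})} .
\end{equation}
Here $B_{1/2}$ is the ball of radius $1/2$ and $C^{d,\alpha}$ is the usual H\"older space. Thus $f\in E_\nu$ is bounded by a multiple of $w_\nu$, and each derivative gains a factor $1/\lambda$. The unknowns will belong to
\begin{equation}
\mathcal U=\{u:\ u\to0\text{ at infinity},\ \nabla u\in E_1\},\qquad
\mathcal V=\{\bv:\ \bv\to0\text{ at infinity},\ \nabla\bv\in E_2\},
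\end{equation}
with norms $\|\nabla u\|_1$ and $\|\nabla\bv\|_2$. We also write
\begin{equation}
(\mathbb L\bv)_{ij}=\partial_iv_j+\partial_jv_i-\tfrac23\delta_{ij}\partial_kv_k .
\end{equation}
The following properties are proved in Appendix \ref{app}, with bounds \emph{independent of $H$ and $\ell$}.
\begin{itemize}
\item[(E1)] $E_2\subset E_1\subset E_0$, and multiplication is bounded from $E_\nu\times E_{\nu'}$ to $E_{\nu+\nu'}$ for $\nu+\nu'\leq2$.
\item[(E2)] Multiplication by $HX^i$ is bounded from $E_\nu$ to $E_{\nu-1}$ for $\nu=1,2$.
\item[(E3)] The maps $u\mapsto Hu$ and $\bv\mapsto H\bv$ are bounded from $\mathcal U$ to $E_0$ and from $\mathcal V$ to $E_1$.
\item[(E4)] For $V_j\in E_1$ and $S_{ij}\in E_2$ the equations $\nabla^2u=\partial_jV_j$ and $\partial_j(\mathbb L\bv)_{ij}=\partial_jS_{ij}$ have unique solutions $u=PV\in\mathcal U$ and $\bv=QS\in\mathcal V$, and the operators $P,Q$ are bounded.
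\end{itemize}
Note that $P\nabla u=u$ and $Q\mathbb L\bv=\bv$, and that $PV$ and $QS$ vanish exactly when $V$ and $S$ are divergence free.

For a $4\times4$ matrix field $M$ let $M^{\TF}_{ij}=M_{ij}-\frac13\delta_{ij}M_{kk}$, and define
\begin{equation}\label{norm}
\|M\|=\|M_{00}\|_0+\|M_{kk}\|_0+\|M_{0i}\|_1+\|M_{i0}\|_1+\|M^{\TF}_{ij}\|_2 .
\end{equation}
We denote by $\mathcal A$ the space of matrices with finite norm. It is closed under transposition and under multiplication by $\eta$. It is also an algebra,
\begin{equation}\label{algebra}
\|MM'\|\leq C\|M\|\,\|M'\| .
\end{equation}
This follows block by block from (E1). In particular, the trace free part of $(MM')_{ij}$ is made of $M_{i0}M'_{0j}\in E_2$ and of terms containing a factor $M^{\TF}$ or $M'^{\TF}$.

\subsection{Gauge conditions}

We use coordinate transformations which preserve the form \eqref{stat},
\begin{equation}\label{transf}
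\tilde t=t+u(\bX),\qquad\tilde\bx=\bx+\frac{\bv(\bX)}{a(t)},\qquad\text{so that}\qquad\tilde\bX=e^{Hu}(\bX+\bv) .
\end{equation}
By eq.\eqref{df} the new frame is $\tilde e^a=J^a{}_be^b$, with
\begin{equation}\label{J}
J^0{}_0=1+HDu,\quad J^0{}_j=\partial_ju,\quad J^i{}_0=He^{Hu}(D-1)v_i,\quad J^i{}_j=e^{Hu}(\delta_{ij}+\partial_jv_i) .
\end{equation}
The new metric components, as functions of $\bX$, are $\tilde g=(J^{-1})^TgJ^{-1}$.

For $(u,\bv)\in\mathcal U\times\mathcal V$, properties (E1)--(E3) give $J-1\in\mathcal A$, with analytic dependence on $(u,\bv)$. When $(u,\bv)$ is small, eq.\eqref{algebra} makes the Neumann series for $J^{-1}$ converge. Hence $g-\eta\in\mathcal A$ implies $\tilde g-\eta\in\mathcal A$. In the same way
\begin{equation}
Z_{ij}\equiv\frac{\partial\tilde X^i}{\partial X^j}=e^{Hu}\left[\delta_{ij}+\partial_jv_i+H(X^i+v_i)\,\partial_ju\right]
\end{equation}
differs from $\delta_{ij}$ by a small element of $E_0$. The map $\bX\mapsto\tilde\bX$ is then the identity plus a contraction, so eq.\eqref{transf} is a global change of coordinates.

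The Poisson gauge conditions are $\partial\tilde g_{0j}/\partial\tilde X^j=0$ and $\partial\tilde g^{\TF}_{ij}/\partial\tilde X^j=0$. Let $\hat Z=(\det Z)Z^{-1}$. The Piola identity $(\det Z)\,\partial W_j/\partial\tilde X^j=\partial_k(\hat Z_{kj}W_j)$ shows that they are equivalent to the vanishing of the divergences of
\begin{equation}
V_k=\hat Z_{kj}\,\tilde g_{0j}\in E_1,\qquad S_{ik}=\hat Z_{kj}\,\tilde g^{\TF}_{ij}\in E_2 .
\end{equation}
By (E4) the exact problem is therefore
\begin{equation}\label{Feq}
\mathcal F(g;u,\bv)\equiv(PV,\,QS)=0 ,
\end{equation}
where $\mathcal F$ is an analytic map with values in $\mathcal U\times\mathcal V$, the same space to which the unknowns belong.

\subsection{Solution of the gauge conditions}

Take as reference any stationary Newton gauge metric
\begin{equation}\label{ref}
\bar g=\mathrm{diag}(p,-q,-q,-q),\qquad p=e^{2\Psi_0(\bX)},\quad q=e^{-2\Phi_0(\bX)},\qquad\Psi_0,\Phi_0\in\mathcal U .
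\end{equation}
The potentials $\Psi_0,\Phi_0$ need be neither small nor spherically symmetric. Clearly $\mathcal F(\bar g;0,0)=0$. Since $\bar g_{0j}$ and $\bar g^{\TF}_{ij}$ vanish, the variation of $\hat Z$ does not contribute to the derivative of $\mathcal F$ with respect to $(u,\bv)$ at this point. From eq.\eqref{J} the derivative is
\begin{equation}\label{lin}
\mathcal F'(u,\bv)=\Big(-P(p\nabla u)+P\big(qH(D-1)\bv\big),\ \ Q(q\,\mathbb L\bv)\Big) .
\end{equation}
This operator is triangular. For $\bar g=\eta$ its diagonal entries are $-1$ and $1$, so its inverse is bounded independently of $H$ and $\ell$.

For general $\bar g$ we fix $H$ and $\ell$ and show that both diagonal entries are invertible. We can write
\begin{equation}
P(p\nabla u)=pu-P(u\nabla p),\qquad Q(q\,\mathbb L\bv)=q\bv-Q\big[(v_i\partial_jq+v_j\partial_iq)^{\TF}\big] .
\end{equation}
Multiplication by $p$ and by $q$ are isomorphisms of $\mathcal U$ and $\mathcal V$. The remaining terms are compact operators. Indeed a bounded sequence in $\mathcal U$ or $\mathcal V$ is bounded in $C^{d+1,\alpha}$ on every ball, so it has a subsequence converging in $C^{d,\alpha}$ on every ball. Moreover $u\nabla p$ and $v_i\partial_jq$ decay faster than $w_1$ and $w_2$ respectively, by the factor $(\ell/\lambda)^\sigma$, so the tails are uniformly small. By the Fredholm alternative it is enough to check that the kernels are trivial.

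If $P(p\nabla u)=0$, then $\partial_j(p\,\partial_ju)=0$ with $u\to0$, and $u=0$ by the maximum principle. If $Q(q\,\mathbb L\bv)=0$, then $\partial_j[q(\mathbb L\bv)_{ij}]=0$. We multiply by $v_i$ and integrate over a ball of radius $L$. The boundary term is $O(L^{-1-2\sigma})$, so $\int q\,|\mathbb L\bv|^2=0$ and $\bv=Q\mathbb L\bv=0$. Hence $\mathcal F'$ is invertible.

All the operations defining $\mathcal F$ make sense for complex valued fields, and $\mathcal F$ is holomorphic and bounded on a ball around $(\bar g;0,0)$. By the Cauchy estimates there are $\delta,\epsilon>0$ such that, for $\|g-\bar g\|<\epsilon$, the map
\begin{equation}\label{iter}
(u,\bv)\ \mapsto\ (u,\bv)-\mathcal F'^{-1}\mathcal F(g;u,\bv)
\end{equation}
is a contraction of the closed ball of radius $\delta$. These constants depend only on the radius of the first ball, the bound on $\mathcal F$ and the norm of $\mathcal F'^{-1}$. The fixed point is real for real $g$. It is a uniform limit of the iterates, so it is holomorphic in $g$, and the Cauchy estimates bound its Taylor series. For small $\epsilon$ the quantities $\tilde g_{00}$ and $-\tilde g_{kk}$ remain positive, so $\Psi$ and $\Phi$ are well defined. We have proved our main result.

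\begin{theorem}\label{t3}
For every reference metric \eqref{ref} there are $\epsilon,\delta,C>0$ such that the following holds for every stationary metric with $\|g-\bar g\|<\epsilon$.
\begin{itemize}
\item[(i)] There is exactly one pair $(u,\bv)\in\mathcal U\times\mathcal V$ of norm at most $\delta$ for which eq.\eqref{transf} puts $g$ in the Poisson gauge. The new coordinates are global.
\item[(ii)] The fields $\Psi,\Phi,B_i,\chi_{ij}$ depend only on $a(\tilde t)\tilde\bx$, and
\[
\|\nabla u\|_1+\|\nabla\bv\|_2+\|\tilde g-\bar g\|\leq C\|g-\bar g\| .
\]
\item[(iii)] As functions of $\bX$, the fields $u$, $\bv$ and $\tilde g-\bar g$ are the sums of convergent power series in $g-\bar g$. The term of order $n$ has norm at most $C(\|g-\bar g\|/\epsilon)^n$.
\end{itemize}
If $\bar g$ is the de Sitter metric, the constants depend only on $\sigma,d,\alpha$, and not on $H$ or $\ell$.
\end{theorem}

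The last statement is what makes the result applicable to bound structures. It allows second derivatives of the metric of order $\epsilon/\ell^2$, which for $H\ell\ll1$ can be arbitrarily large compared with $H^2$. The metric perturbation has to be small, but the density contrast does not.

\subsection{Weak field limit and role of the fall-off}

For $g=\eta+\gamma$ the first iterate of eq.\eqref{iter} is
\begin{equation}
\bv=-Q\gamma^{\TF},\qquad u=P\big[\gamma_{0j}+H(D-1)v_j\big] ,
\end{equation}
and gives
\begin{align}
\Psi&\simeq\tfrac12\gamma_{00}-HDu, & B_i&\simeq\gamma_{0i}-\partial_iu+H(D-1)v_i,\\
\Phi&\simeq\tfrac16\gamma_{kk}+\tfrac13\partial_kv_k+Hu, & \chi_{ij}&\simeq-\gamma^{\TF}_{ij}-(\mathbb L\bv)_{ij}.
\end{align}
This is the usual linear gauge transformation \cite{Bert}, specialized to stationary fields. Theorem \ref{t3} adds that the errors are at most $C\|\gamma\|^2w_\nu$ at all distances, with $\nu=0$ for $\Psi$ and $\Phi$, $\nu=1$ for $B_i$ and $\nu=2$ for $\chi_{ij}$.

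The norm \eqref{norm} requires $\gamma^{\TF}$ to decay as $|\bX|^{-2-\sigma}$, where $\sigma>0$ can be arbitrarily small. To see what happens at the limiting rate, take
\begin{equation}
ds^2=dt^2-a^2\left[(1+z)\,dr^2+r^2d\Omega^2\right],\qquad z=\varepsilon\,\frac{\sin\ln(HR)}{H^2R^2},
\end{equation}
at large $R=ar$. This metric is SSS with $F=1-H^2R^2(1+z)$, so $F+H^2R^2=1-\varepsilon\sin\ln(HR)$ has no limit. No rescaling restores eq.\eqref{iff}. For any $\varepsilon\neq0$ the metric therefore has no spherically symmetric Newton gauge obeying eq.\eqref{fall}.

\section{Poisson gauge form for different stationary metrics}

In this section $R=|\bX|$, and $\zeta$ is a fixed smooth function equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. To treat a metric given only outside some region we extend it to the interior and apply Theorem \ref{t3}. The resulting chart is an exact Poisson gauge for the original metric wherever the latter has not been modified. It can depend on the extension, since no boundary condition has been imposed at the inner edge.

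\subsection{Asymptotically de Sitter metrics of arbitrary strength}

Suppose that at large $R$
\begin{equation}
\gamma_{00},\ \gamma_{kk}=O(R^{-\sigma}),\qquad\gamma_{0i}=O(R^{-1-\sigma}),\qquad\gamma^{\TF}_{ij}=O(R^{-2-\sigma}),
\end{equation}
with the same bounds after applying $R^n\nabla^n$ for $n\leq d+1$. For $R\geq\ell\geq1/H$ the weight $w_\nu$ is comparable to $(\ell/R)^\sigma(HR)^{-\nu}$, so $\|\zeta(R/\ell)\gamma\|=O(\ell^{-\sigma})$. Since $\epsilon$ does not depend on $\ell$, Theorem \ref{t3} applies for $\ell$ large. Every such metric thus has an exact Poisson gauge outside a sufficiently large sphere, with no smallness assumption.

\subsection{Kerr de Sitter metric}

Let $m>0$ be the mass parameter and $a_*$ the spin parameter. Introduce spheroidal coordinates by
\begin{equation}\label{spheroidal}
X^1+iX^2=\sqrt{\frac{y^2+a_*^2}{\Xi}}\,\sin\theta\,e^{i\varphi},\qquad X^3=y\cos\theta ,
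\end{equation}
and set $\Xi=1+H^2a_*^2$, $\Delta_\theta=1+H^2a_*^2\cos^2\theta$ and $\Sigma=y^2+a_*^2\cos^2\theta$. The Kerr-Schild form of the metric \cite{GLPP}, in our signature and with $T$ and $\varphi$ reversed, is
\begin{equation}
\gamma_{ab}=-\frac{2my}{\Sigma}\,\mathsf k_a\mathsf k_b,\qquad
\mathsf k=\frac{\Delta_\theta}{\Xi}dT-\frac{\Sigma\,dy}{(1-H^2y^2)(y^2+a_*^2)}-\frac{a_*\sin^2\theta}{\Xi}d\varphi ,
\end{equation}
where $T=t-(2H)^{-1}\ln|1-H^2R^2|$ is the static de Sitter time. The horizons are the positive roots of $(y^2+a_*^2)(1-H^2y^2)-2my$. We assume $H|a_*|\leq1$, which by Descartes' rule of signs includes all the black hole solutions.

Using $1-H^2R^2=(1-H^2y^2)\Delta_\theta/\Xi$ to eliminate $T$, we find that the pole at $Hy=1$ cancels:
\begin{equation}\label{kreg}
\Xi\,\mathsf k=\Delta_\theta\left(dt-\frac{dy}{1+Hy}\right)+\frac{a_*^2\sin^2\theta}{y^2+a_*^2}\,dy+Ha_*^2\sin\theta\cos\theta\,d\theta-a_*\sin^2\theta\,d\varphi .
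\end{equation}
By eq.\eqref{spheroidal} and the implicit function theorem, there is a numerical constant $C_0\geq1$ such that, for $R\geq C_0|a_*|$, the positive ratio $y/R$ and $\cos\theta$ are smooth functions of $\bX/R$, $a_*^2/R^2$ and $H^2a_*^2$. In particular $y-Dy=O(a_*^2/R)$ and $D\cos\theta=O(a_*^2/R^2)$. We also have $\sin^2\theta\,d\varphi=\Xi\,(X^1dX^2-X^2dX^1)/(y^2+a_*^2)$. Inserting eq.\eqref{df} in eq.\eqref{kreg} term by term, we see that each frame component has the form
\begin{equation}\label{kform}
\mathsf k_a=\frac{f_a}{1+Hy}+\frac{a_*}{R}\,\hat f_a ,
\end{equation}
where $f_a,\hat f_a$ are smooth functions of $(\bX/R,\,a_*/R,\,Ha_*)$, and these arguments range over a compact set. Since $|a_*|/R\leq2/(1+HR)$, it follows that
\begin{equation}
\left|R^n\nabla^n\gamma_{ab}\right|\leq\frac{C_n\,m}{R\,(1+HR)^2}\qquad\text{for }R\geq C_0|a_*| ,
\end{equation}
with numerical constants $C_n$. For $\ell\geq C_0|a_*|$ we obtain $\|\zeta(R/\ell)\gamma\|\leq Cm/\ell$. Theorem \ref{t3} with $\bar g=\eta$ therefore applies as soon as $\ell$ is a large enough numerical multiple of $\max(m,|a_*|)$.

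\subsection{Slow rotation and horizon crossing}

To enter the strong field region we use the SDS metric as reference. Fix $m$, $H$ and two radii $R_1>R_0>2m$. For $a_*=0$ we have $\mathsf k=dt-dR/(1+HR)=dU$. By Theorem \ref{t1} the change to McVittie's chart is then of the form \eqref{transf}, with
\begin{equation}\label{toMcV}
u=-\int_R^\infty\left[\frac{1}{N(N+HR')}-\frac{1}{1+HR'}\right]dR',\qquad\bv=\left(e^{-Hu}\rho-R\right)\frac{\bX}{R},
\end{equation}
where $N^2=1-2m/R'$ in the integrand and $\rho$ is given by eq.\eqref{McV}. Both $u$ and the radial component of $\bv$ are analytic in $1/R$ at infinity. By eq.\eqref{J}, $J$ and $J^{-1}$ are thus bounded on $R\geq R_0$, together with all their derivatives $R^n\nabla^n$.

Now apply this same transformation to the rotating metric. By eq.\eqref{kform}, $R^3\gamma_{ab}$ is a smooth function of $(\bX/R,1/R,a_*)$ for $0\leq1/R\leq1/R_0$ and small $a_*$. In the new frame the rotating metric therefore differs from McVittie's by $O(|a_*|R^{-3})$, with the same bound for the derivatives $R^n\nabla^n$.

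Extend McVittie's potentials smoothly from $R\geq R_0$ to the interior. They are $O(1/\rho)$ with the corresponding decay of derivatives, so they define a reference metric \eqref{ref}. Add to it the difference just estimated, multiplied by a cut-off equal to $0$ near $R\leq R_0$ and to $1$ for $R\geq R_1$. The result is at distance $O(|a_*|)$ from the reference in the norm \eqref{norm}, so Theorem \ref{t3} applies for small $a_*$.

\begin{theorem}\label{t4}
There is a numerical constant $C_1$ such that every Kerr de Sitter metric with $H|a_*|\leq1$ has an exact Poisson gauge in the region $R>C_1\max(m,|a_*|)$. For given $m$, $H$ and $R_1>2m$, it has one in the region $R>R_1$ for all sufficiently small $|a_*|$. In both cases the potentials depend only on $a(\tilde t)\tilde\bx$ and vanish at infinity.
\end{theorem}

For $27H^2m^2<1$ the SDS black hole horizon lies at a radius strictly larger than $2m$, so $R_1$ can be chosen inside it. For slow rotation the chart then contains the whole region between the horizons. Like McVittie's chart \cite{KKM}, it crosses the past branch of the black hole horizon and the future branch of the cosmological one.

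\section{Conclusions}

We have replaced the linear correspondence between SSS metrics and cosmological perturbations by an exact one, valid across horizons, and shown that decaying potentials are unique when they exist. For Newton gauge metrics with decaying potentials we have found necessary and sufficient conditions for stationarity and staticity, with no weak field assumption and, when the lensing potential does not vanish, with no symmetry assumption.

Beyond spherical symmetry we have proved that stationary modifications of the de Sitter metric have an exact Poisson gauge. The scalar potentials of the reference metric can be arbitrarily large, and the transformation can be computed by a convergent iteration. This gives, in particular, a cosmological form of the Kerr de Sitter metric which extends McVittie's.

The main restriction is that the departure from a Newton gauge metric must be small, with a constant that we have not evaluated. We have not shown that the Poisson gauge reaches the horizon of a rapidly rotating black hole, and Theorem \ref{t3} says nothing about non-stationary metrics.

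\appendix

\section{Weighted estimates}\label{app}

All constants in this appendix depend only on $\sigma,d,\alpha$. On the ball of radius $\lambda(\bX)/2$ around $\bX$ the functions $\lambda$ and $w_\nu$ change by bounded factors. By a covering argument, using $B_{1/4}$ in place of $B_{1/2}$ gives an equivalent norm.

Property (E1) follows from $w_2\leq w_1\leq w_0\leq1$ and $w_\nu w_{\nu'}\leq w_{\nu+\nu'}$, and (E2) from $H\lambda w_\nu\leq w_{\nu-1}$. For (E3), let $f\to0$ at infinity and $\nabla f\in E_\nu$ with $\nu=1,2$. We regard $w_\nu$ as a function of $\lambda$ and integrate along an outgoing ray:
\begin{equation}
H|f(\bX)|\leq C\|\nabla f\|_\nu\int_\lambda^\infty Hw_\nu(s)\,ds\leq C\|\nabla f\|_\nu\,w_{\nu-1}(\lambda)\int_\lambda^\infty\left(\frac\lambda s\right)^{\sigma}\frac{ds}{s}=\frac C\sigma\|\nabla f\|_\nu\,w_{\nu-1}(\lambda) .
\end{equation}
The rescaled derivatives of $Hf$ are controlled by $H\lambda w_\nu\leq w_{\nu-1}$.

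For (E4), let $\Gamma=-1/(4\pi|\bX|)$. If $f\in E_\nu$ with $\nu=1,2$, the convolution $\partial_j\Gamma*f$ converges absolutely and tends to zero at infinity. We claim that $\mathcal R_{ij}f=\partial_i(\partial_j\Gamma*f)$ defines a bounded operator on $E_\nu$.

Fix $\bX$ and write $\lambda=\lambda(\bX)$. Split $f=f_1+f_2$ with a cut-off at scale $\lambda$, so that $f_1$ is supported within distance $\lambda/2$ of $\bX$ and $f_2$ vanishes within distance $\lambda/3$. The Schauder estimate for the Newtonian potential \cite{GT} states that $\mathcal R_{ij}$ is bounded from $C^{d,\alpha}$ functions supported in a fixed ball to $C^{d,\alpha}$ of that ball. The operator is scale invariant, so the rescaled norm of $\mathcal R_{ij}f_1$ is at most $C\|f\|_\nu w_\nu(\bX)$.

Within distance $\lambda/4$ of $\bX$ we can differentiate $\mathcal R_{ij}f_2$ under the integral sign. This function and its rescaled derivatives up to order $d+1$ are bounded by
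\begin{equation}
C\|f\|_\nu\int\frac{w_\nu(\bY)\,d^3Y}{(\lambda+|\bY|)^3} .
\end{equation}
From eq.\eqref{weights}, the ratio $w_\nu(\bY)/w_\nu(\bX)$ is at most $(\lambda/|\bY|)^{2+\sigma}$ for $|\bY|\leq\lambda$ and at most $(\lambda/|\bY|)^{\sigma}$ for $|\bY|\geq\lambda$. Since $0<\sigma<1$, the integral is at most $Cw_\nu(\bX)$, which proves the claim.

We can now set
\begin{equation}
PV=\partial_j\Gamma*V_j,\qquad (QS)_i=\partial_j\Gamma*\left(S_{ij}-\tfrac13\Theta\,\delta_{ij}\right),\qquad\Theta=\tfrac34\mathcal R_{ij}S_{ij} .
\end{equation}
Both operators are bounded by the claim, and $\nabla^2PV=\partial_jV_j$. Since $\mathcal R_{kk}$ is the identity, $\bv=QS$ satisfies $\partial_iv_i=\frac43\Theta-\frac13\Theta=\Theta$. Hence
\begin{equation}
\partial_j(\mathbb L\bv)_{ij}=\nabla^2v_i+\tfrac13\partial_i\Theta=\partial_jS_{ij} .
\end{equation}
Uniqueness of $u$ follows from Liouville's theorem. If $\partial_j(\mathbb L\bv)_{ij}=0$, then $\partial_iv_i$ is harmonic and decays, so it vanishes. Then $\bv$ is itself harmonic and decays, so $\bv=0$.

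\end{document}
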